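\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Discrete spectrum and complexity gaps]{Discrete spectrum and complexity
gaps for countable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
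We extend the characterization of discrete spectrum by bounded complexity and
mean equicontinuity from amenable groups to all countable groups, and determine
when its hypotheses can be weakened.

Boundedness of the complexity can be replaced by a universal unbounded rate if
and only if the group has property (T;FD). For an amenable group this means that
the Bohr compactification is finite, and these are also exactly the amenable
groups for which temperedness of the F{\o}lner sequence can be dropped. We
identify the F{\o}lner sequences along which discrete spectrum implies mean
equicontinuity. We also prove that an amenable group has a scaling entropy
growth gap if and only if it is not maximally almost periodic. These results
answer questions of Veprev and of Li, Yu and Zhong.
\end{abstract}

\subjclass[2020]{Primary 37A35; Secondary 37A15, 37A30, 22D10}
\keywords{discrete spectrum, bounded complexity, scaling entropy, growth gap,
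mean equicontinuity, Bohr compactification}
\maketitle

\section{Introduction}

Systems with discrete spectrum are the least complex measure-preserving systems,
and much work has gone into making this statement quantitative.

For a single transformation, Ferenczi \cite{Fer} showed that an ergodic system
has discrete spectrum exactly when its complexity in the Hamming distance is
bounded, and Yu \cite{Yu} removed the ergodicity assumption. The version for
averaged metrics is due to Vershik, Zatitskiy and Petrov \cite{VZP}, to Huang,
Wang and Ye \cite{HWY}, and to Huang, Li, Thouvenot, Xu and Ye \cite{HLTXY}. The
last paper also relates discrete spectrum to mean equicontinuity.

\medskip

For a countable amenable group, Yu, Zhang and Zhang \cite[Theorem 1.1]{YZZ}
proved that discrete spectrum is equivalent to \emph{bounded} complexity along
any F{\o}lner sequence, and to mean equicontinuity and equicontinuity in the
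mean along any \emph{tempered} F{\o}lner sequence. Hu, Ma, Xu and Zhou
\cite{HMXZ} extended this to locally compact amenable groups. For general groups
they characterized discrete spectrum by a bound which is uniform over all
averages. Li, Yu and Zhong \cite{LYZ} obtained a version for a single partition,
and left open whether temperedness is necessary.

In another direction, Veprev \cite{Vep22,Vep23} found amenable groups, among
them $SL(2,\ov{\mathbb F}_p)$, the finitary symmetric group and a Houghton
group, whose free actions all have complexity above one fixed unbounded rate. He
called this a \emph{scaling entropy growth gap}, and asked in \cite{Vep23}
whether a free action with discrete spectrum is the only obstruction to it. He
asked in particular about finitely generated simple amenable groups, and about
$A\wr\Z$ with $A$ finite and non-abelian. The classification problem is also
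raised in \cite[Section 3.5.4]{VVZ}.

This leaves three questions about the theorem of \cite{YZZ}. Is amenability
needed? Can boundedness be replaced by slow growth? What is the exact role of
temperedness? We answer all three.

\medskip

\emph{Throughout, $G$ is a countably infinite discrete group with identity $e$.}
A \emph{system} $(X,G,\mu)$ consists of a compact metric space $(X,d)$, an
action of $G$ on $X$ by homeomorphisms, and an invariant Borel probability
measure $\mu$. Every measure-preserving action on a standard probability space
is isomorphic to a system. The measure $\mu$ has \emph{discrete spectrum} if the
finite-dimensional invariant subspaces span a dense subspace of $L^2(X,\mu)$.

For a probability measure $m$ on $G$ and a unitary representation $\pi$, put
$\pi(m)=\sum_g m(g)\pi(g)$. We call a sequence $\{m_n\}$ of probability measures
an \emph{averaging sequence} if
\[
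\eta_n(g):=\sup_\pi\|(\pi(g)-1)\pi(m_n)\|\longrightarrow0
\quad\text{for every }g\in G,
\]
where $\pi$ runs over the unitary representations of $G$. The uniform measures
on a F{\o}lner sequence $\{F_n\}$ are an example, since then
$\eta_n(g)\le|gF_n\Delta F_n|/|F_n|$. On an arbitrary group, the random walk
averages $\frac1n\sum_{k<n}p^{*k}$ are an example whenever the support of the
probability measure $p$ generates $G$ (Lemma \ref{mean}).

For a bounded Borel semimetric $w$ on $X$ and $0<\ep<1$, let $C(w,\ep)$ be the
least number of open $w$-balls of radius $\ep/2$ whose union has measure greater
than $1-\ep$. Put
\[
\ov w_m(x,y)=\sum_{g\in G}m(g)\,w(gx,gy),\qquad \ov w_n=\ov w_{m_n}.
\]
We say that $\mu$ has \emph{bounded complexity with respect to (w.r.t.)
$\{\ov w_n\}$} if $\sup_nC(\ov w_n,\ep)<\infty$ for every $\ep$. For a finite
Borel partition $\alpha$, let $H^\alpha(x,y)$ be $0$ if $x,y$ lie in the same
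atom and $1$ otherwise.

A compact set $K\subset X$ is \emph{mean equicontinuous} if for every $\ep>0$
there is $\delta>0$ such that $\limsup_n\ov d_n(x,y)<\ep$ for all $x,y\in K$
with $d(x,y)<\delta$. It is \emph{equicontinuous in the mean} if the same holds
with $\sup_n$ in place of $\limsup_n$. The measure $\mu$ has one of these
properties if compact sets of measure arbitrarily close to $1$ have it.

Let $N$ be the intersection of the kernels of all finite-dimensional unitary
representations of $G$. The group is \emph{maximally almost periodic} if
$N=\{e\}$, and $G/N$ is finite exactly when the Bohr compactification of $G$ is
finite. We say that $N$ \emph{acts trivially} on a system if it fixes almost
every point. Following Lubotzky and Zimmer \cite{LZ}, $G$ has \emph{property
(T;FD)} if there are a finite set $S\subset G$ and $\kappa>0$ such that
\begin{equation}\label{TFD}
\sum_{s\in S}\|\pi(s)\xi-\xi\|^2\ge\kappa\|\xi\|^2
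\end{equation}
for every vector $\xi$ of every finite-dimensional unitary representation $\pi$
without nonzero invariant vectors. Kazhdan groups have this property. An
amenable group has it if and only if $G/N$ is finite (Lemma \ref{amenTFD}).

\medskip

Our first result requires neither amenability nor temperedness.

\begin{thm}\label{main1}
Let $\{m_n\}$ be an averaging sequence and $(X,G,\mu)$ a system. The following
are equivalent:
\begin{enumerate}
\item[(1)] $\mu$ has discrete spectrum.
\item[(2)] $\mu$ has bounded complexity w.r.t. $\{\ov d_n\}$.
\item[(3)] $\mu$ has bounded complexity w.r.t. $\{\ov{H^\alpha}_n\}$ for every
finite partition $\alpha$.
\item[(4)] $\mu$ has bounded complexity w.r.t. $\{\ov{H^\alpha}_n\}$ for every
$\alpha=\{A,X\setminus A\}$.
\end{enumerate}
The following are also equivalent to one another:
\begin{enumerate}
\item[(5)] $\mu$ is mean equicontinuous.
\item[(6)] $\mu$ is equicontinuous in the mean.
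\item[(7)] $\mu$ has discrete spectrum, and $\ov d_n(x,y)$ converges for
$\mu\times\mu$-a.e.\ $(x,y)$.
\end{enumerate}
\end{thm}

For a tempered F{\o}lner sequence, the convergence in (7) follows from
Lindenstrauss' ergodic theorem \cite{Lin}, so Theorem \ref{main1} contains the
theorem of \cite{YZZ}. For random walk averages it follows from Hopf's ergodic
theorem for Markov operators \cite{Kre}. In that case (1)--(7) are all
equivalent, for every countable group.

The central result of the paper decides when boundedness can be relaxed. Given
positive integers $D_n\to\infty$, let (2$'$), (3$'$), (4$'$) be the statements
obtained from (2), (3), (4) by replacing bounded complexity w.r.t.
$\{\ov w_n\}$ with the weaker condition
\[
\text{for every $\ep$,}\quad C(\ov w_n,\ep)\le D_n
\quad\text{for infinitely many $n$.}
\]

\begin{thm}\label{main2}
Let $\{m_n\}$ be an averaging sequence. There are positive integers
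$D_n\to\infty$, depending only on $G$ and $\{m_n\}$, such that for every system:
\begin{enumerate}
\item[(a)] Each of {\rm(2$'$), (3$'$), (4$'$)} implies that $N$ acts trivially.
\item[(b)] If $G$ has property {\rm(T;FD)}, then each of {\rm(2$'$), (3$'$),
(4$'$)} is equivalent to discrete spectrum.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(c)] If $G$ does not have property {\rm(T;FD)}, then for any positive
integers $D_n'\to\infty$ there is a nontrivial weakly mixing system such that,
for $w=d$ or any $w=H^\alpha$ and for every $\ep$, one has
$C(\ov w_n,\ep)\le D_n'$ for all large $n$.
\end{enumerate}
\end{thm}

Next we find the exact substitute for temperedness. Call $\{m_n\}$
\emph{pointwise good} for a system if $\sum_gm_n(g)f(gx)$ converges almost
everywhere for every bounded Borel function $f$.

\begin{thm}\label{main3}
For an averaging sequence $\{m_n\}$ the following are equivalent:
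\begin{enumerate}
\item[(a)] Every system with discrete spectrum is mean equicontinuous.
\item[(b)] $\{m_n\}$ is pointwise good for every system with discrete spectrum.
\end{enumerate}
If the $m_n$ are the uniform measures on a F{\o}lner sequence, these are also
equivalent to:
\begin{enumerate}
\item[(c)] $\{m_n\}$ is pointwise good for every system on which $N$ acts
trivially.
\end{enumerate}
For amenable $G$, they hold for all F{\o}lner sequences if and only if $G/N$ is
finite.
\end{thm}

Thus for an abelian or a residually finite amenable group, the implication
(1)$\Rightarrow$(5) holds for all systems precisely when the F{\o}lner sequence
satisfies the pointwise ergodic theorem for bounded functions. The failure can
be seen on a two-set partition (Lemma \ref{bad}), which settles the point left
open in \cite{LYZ}.

For amenable groups, the two hypotheses of \cite{YZZ} turn out to be removable
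in exactly the same cases.

\begin{cor}\label{cor1}
For an amenable group $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] The Bohr compactification of $G$ is finite.
\item[(ii)] For some (equivalently, every) F{\o}lner sequence there are
$D_n\to\infty$ such that {\rm(1)} and {\rm(2$'$)} are equivalent for all
systems.
\item[(iii)] For every F{\o}lner sequence, {\rm(1), (5), (6)} are equivalent for
all systems.
\end{enumerate}
\end{cor}

We also obtain the classification asked for in \cite{Vep23,VVZ}.

\begin{cor}\label{cor2}
An amenable group has a scaling entropy growth gap if and only if it is not
maximally almost periodic, that is, if and only if it has no essentially free
action with discrete spectrum. A finitely generated amenable group has a gap if
and only if it is not residually finite. In particular, infinite simple finitely
generated amenable groups have a gap, and so does $A\wr\Z$ for every finite
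non-abelian group $A$.
\end{cor}

The rate $D_n$ comes from a compactness argument and is not explicit. It
therefore does not replace the explicit rates which Veprev obtained for his
examples.

\medskip

Section 2 proves a gap theorem for unitary representations. Sections 3 and 4
contain the proofs of Theorems \ref{main1} and \ref{main2}. Section 5 contains
those of Theorem \ref{main3} and the corollaries.

\section{Almost periodic vectors and mean widths}

In this section we measure how well an orbit in a Hilbert space can be
approximated by a subspace of given dimension. \emph{An averaging sequence
$\{m_n\}$ is fixed from here on.}

Let $\pi$ be a unitary representation on $\cH$. Let $\cH_c$ be the closed span
of the finite-dimensional invariant subspaces. It consists of the \emph{almost
periodic} vectors, those with precompact orbit \cite[Chapter 2]{KL}. Write
$v=v_c+v_w$ with $v_c\in\cH_c$ and $v_w\perp\cH_c$, and put
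$\varphi_v(g)=\langle\pi(g)v,v\rangle$. For $D\in\N$ define the \emph{mean
width}
\[
W_D(m,v)=\inf_{\dim V\le D}\ \sum_{g\in G}m(g)\dist\big(\pi(g^{-1})v,V\big)^2,
\]
where $V$ runs over linear subspaces of $\cH$. It is nonincreasing in $D$, and
$\sqrt{W_D(m,\cdot)}$ is $1$-Lipschitz by Minkowski's inequality.

Let $\cP$ be the set of positive definite functions $\varphi$ on $G$ with
$\varphi(e)\le1$. By the GNS construction these are the $\varphi_v$ with
$\|v\|\le1$. Enumerate $G=\{g_1,g_2,\dots\}$. Then $\cP$ is compact for the
metric $\rho(\varphi,\psi)=\sum_i2^{-i}|\varphi(g_i)-\psi(g_i)|$ of pointwise
convergence. Let $\cP_c$ be the closure in $\cP$ of the functions coming from
finite-dimensional representations. It contains $\varphi_v$ whenever $v$ is
almost periodic and $\|v\|\le1$.

The goal of the section is the following.

\begin{thm}\label{gap}
There are positive integers $D_n\to\infty$ such that, for every unitary
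representation and every vector $v$ with $\|v\|\le1$,
\[
\liminf_{n\to\infty}W_{D_n}(m_n,v)>0
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\varphi_v\notin\cP_c$;
\item[(b)] $G$ has property {\rm(T;FD)} and $v$ is not almost periodic.
\end{enumerate}
\end{thm}

We begin with the mean ergodic theorem. Put
$\A_m=\pi(m)^*=\sum_gm(g)\pi(g^{-1})$ and $\A_n=\A_{m_n}$, and let $P$ be the
orthogonal projection onto the invariant vectors.

\begin{lem}\label{mean}
In every unitary representation $\A_n\to P$ strongly, and
\[
\|\A_n-\A_n\A_k\|\le\eta_{n,k}:=\sum_gm_k(g)\eta_n(g),
\]
where $\eta_{n,k}\to0$ as $n\to\infty$ for each $k$. Moreover, if the support of
$p$ generates $G$, then the measures $\frac1n\sum_{k<n}p^{*k}$ form an averaging
sequence.
\end{lem}

\begin{proof}
Taking adjoints gives $\|\A_n(1-\pi(g^{-1}))\|\le\eta_n(g)$. The vectors
$(1-\pi(g^{-1}))\xi$ span a dense subspace of $\ker P$, so $\A_n\to P$ strongly.
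Averaging the same inequality against $m_k$ gives the estimate. Since
$\eta_n\le2$, dominated convergence gives $\eta_{n,k}\to0$.

For the last assertion, let $m_n=\frac1n\sum_{k<n}p^{*k}$ and $u=\pi(m_n)\xi$
with $\|\xi\|=1$. Then $\|u-\pi(p)u\|\le2/n$, so
\[
\sum_gp(g)\|\pi(g)u-u\|^2=2\operatorname{Re}\langle u-\pi(p)u,u\rangle\le4/n.
\]
Hence $\eta_n(g)\to0$ on the support of $p$. This extends to all of $G$, because
$\eta_n(g^{-1})=\eta_n(g)$ and $\eta_n(gh)\le\eta_n(g)+\eta_n(h)$.
\end{proof}

As in the classical theory of weak mixing \cite[Chapter 2]{KL}, we let $G$ act
unitarily on the Hilbert--Schmidt operators by $T\mapsto\pi(g)T\pi(g)^{-1}$. Let
$v\otimes v^*$ be the operator $\xi\mapsto\langle\xi,v\rangle v$, and put
\[
T_m(v)=\A_m(v\otimes v^*)
=\sum_gm(g)\,\big(\pi(g^{-1})v\big)\otimes\big(\pi(g^{-1})v\big)^*.
\]
By Lemma \ref{mean}, $T_n(v):=T_{m_n}(v)$ converges in Hilbert--Schmidt norm to
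a positive operator $T_\infty(v)$ which commutes with $\pi$.

For a positive Hilbert--Schmidt operator $T$, let $\Lambda_D(T)$ be the supremum
of $\tr(RT)$ over orthogonal projections $R$ of rank at most $D$. This is the
sum of the $D$ largest eigenvalues of $T$. The function $\Lambda_D$ is convex
and invariant under unitary conjugation, and
\begin{equation}\label{kyfan}
\begin{gathered}
|\Lambda_D(T)-\Lambda_D(T')|\le\sqrt D\,\|T-T'\|_{\HS},\\
W_D(m,v)=\|v\|^2-\Lambda_D(T_m(v)).
\end{gathered}
\end{equation}

Part (iii) of the next lemma says that a lower bound at one scale persists at
all much larger scales, uniformly over representations. Veprev compares averages
in a similar way, for $\ep$-entropies, in \cite{Vep23}.

\begin{lem}\label{width}
Let $\|v\|\le1$ and $D\in\N$.
\begin{enumerate}
\item[(i)] $W_D(m,v)$ depends on $v$ only through $\varphi_v$, and is a
continuous function of $\varphi_v\in\cP$.
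\item[(ii)] $W_D(m_n,v)\ge\|v_w\|^2-\sqrt D\,\|T_n(v)-T_\infty(v)\|_{\HS}$. In
particular, $\liminf_nW_D(m_n,v)\ge\|v_w\|^2$.
\item[(iii)] $W_D(m_n,v)\ge W_D(m_k,v)-\sqrt D\,\eta_{n,k}$ for all $n,k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Define $J:\ell^2(G)\to\cH$ by $J\delta_g=\sqrt{m(g)}\,\pi(g^{-1})v$. Then
$T_m(v)=JJ^*$ has the same nonzero eigenvalues, with multiplicities, as $J^*J$.
The matrix entries of $J^*J$ are $\sqrt{m(g)m(h)}\,\varphi_v(hg^{-1})$. By
dominated convergence, this matrix depends continuously on $\varphi_v$ in
Hilbert--Schmidt norm. Now use \eqref{kyfan}.

(ii) The eigenspaces of $T_\infty(v)$ for nonzero eigenvalues are
finite-dimensional and invariant. So if $Q$ is the projection onto $\cH_c$, then
\[
T_\infty(v)=QT_\infty(v)Q=\lim_nQT_n(v)Q=\lim_nT_n(v_c).
\]
Each $T_n(v_c)$ has trace $\|v_c\|^2$, and hence
$\Lambda_D(T_\infty(v))\le\|v_c\|^2$. The claim follows from \eqref{kyfan}.

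(iii) By Lemma \ref{mean}, $\|T_n(v)-\A_nT_k(v)\|_{\HS}\le\eta_{n,k}$. The
operator $\A_nT_k(v)$ is an average of unitary conjugates of $T_k(v)$, so
$\Lambda_D(\A_nT_k(v))\le\Lambda_D(T_k(v))$. Apply \eqref{kyfan} once more.
\end{proof}

On $\cP_c$, property (T;FD) gives a uniform speed of convergence.

\begin{lem}\label{speed}
If $G$ has property {\rm(T;FD)}, there are $r_n\to0$ such that
\[
W_D(m_n,v)\ge\|v_w\|^2-\sqrt D\,r_n
\]
for all $n$ and $D$, whenever $\varphi_v\in\cP_c$.
\end{lem}

\begin{proof}
Put $r_n=(\kappa^{-1}\sum_{s\in S}\eta_n(s)^2)^{1/2}$. In a finite-dimensional
representation, apply \eqref{TFD} to $\pi(m_n)\xi$ with $\xi\in\ker P$. This
gives $\|\A_n-P\|=\|\pi(m_n)-P\|\le r_n$. If $\pi$ is finite-dimensional, so is
the representation on Hilbert--Schmidt operators. For such $\pi$ and
$\|v\|\le1$ we therefore have
\begin{equation}\label{cauchy}
\|T_n(v)-T_k(v)\|_{\HS}\le r_n+r_k.
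\end{equation}
With $c=m_n-m_k$, the square of the left side is
$\sum_{g,h}c(g)c(h)|\varphi_v(hg^{-1})|^2$, a continuous function of
$\varphi_v$. So \eqref{cauchy} holds whenever $\varphi_v\in\cP_c$. Let
$k\to\infty$ and use Lemma \ref{width}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The compact sets $\cK_j=\{\varphi\in\cP:\rho(\varphi,\cP_c)\ge1/j\}$, $j\in\N$,
cover $\cP\setminus\cP_c$. We have $\varphi_v=\varphi_{v_c}+\varphi_{v_w}$ with
$\varphi_{v_c}\in\cP_c$ and $|\varphi_{v_w}|\le\|v_w\|^2$. Hence
$\varphi_v\in\cK_j$ implies $\|v_w\|^2\ge1/j$.

Fix $j$ and $D$. By Lemma \ref{width}(i) and (ii), the sets
\[
\{\varphi_v\in\cP:W_D(m_k,v)>1/(2j)\},\qquad k\in\N,
\]
are open and cover $\cK_j$. So those with $k\le k_0$ already cover it, for some
$k_0$. Choose $n(j,D)$ such that $\sqrt D\,\eta_{n,k}\le1/(4j)$ for all
$n\ge n(j,D)$ and $k\le k_0$. By Lemma \ref{width}(iii),
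\[
W_D(m_n,v)\ge\frac1{4j}\qquad\text{if $n\ge n(j,D)$ and $\varphi_v\in\cK_j$.}
\]
Choose integers $a_1<a_2<\cdots$ with $a_D\ge\max_{j\le D}n(j,D)$. Put $D_n=D$
for $a_D\le n<a_{D+1}$, and $D_n=1$ for $n<a_1$. If $\varphi_v\in\cK_j$, then
$W_{D_n}(m_n,v)\ge1/(4j)$ for all $n\ge a_j$. This proves (a).

If $G$ has property (T;FD), decrease the $D_n$ so that they still tend to
infinity and $\sqrt{D_n}\,r_n\to0$. This preserves (a). Let $v_w\ne0$. Then (b)
follows from (a) if $\varphi_v\notin\cP_c$, and from Lemma \ref{speed} if
$\varphi_v\in\cP_c$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

For a system $(X,G,\mu)$ we use the representation $\pi(g)f=f\circ g^{-1}$ on
$L^2(X,\mu)$, so that $\A_mf=\sum_gm(g)f\circ g$.

The equivalence of (1)--(4) comes from two lemmas comparing complexity with mean
width. They take the place of \cite[Theorem 2.1]{YZZ} and hold for every
probability measure $m$ on $G$.

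\begin{lem}\label{lower}
Let $w$ be a bounded Borel semimetric, and let $f:X\to[0,1]$ be a Borel function
with $|f(x)-f(y)|\le Lw(x,y)$ for all $x,y$. If $C(\ov w_m,\ep)\le D$, then
$W_D(m,f)\le(L+1)\ep$.
\end{lem}

\begin{proof}
There are points $x_1,\dots,x_D$ and a Borel partition $X_0,X_1,\dots,X_D$ of
$X$ such that $\mu(X_0)<\ep$ and $\ov w_m(x,x_i)<\ep/2$ for $x\in X_i$, $i\ge1$.
The functions $f_g=\sum_{i\ge1}f(gx_i)1_{X_i}$ lie in one subspace of dimension
at most $D$. Since $|f\circ g-f_g|\le1$,
\[
\sum_gm(g)\|f\circ g-f_g\|_2^2
\le\mu(X_0)+L\sum_{i\ge1}\int_{X_i}\ov w_m(x,x_i)\,d\mu(x)\le(L+1)\ep.\qedhere
\]
\end{proof}

We apply this lemma to two families of \emph{test functions}: Lipschitz
functions $X\to[0,1]$ with $w=d$, and indicators $1_A$ with
$w=H^{\{A,X\setminus A\}}$. Each family spans a dense subspace of $L^2(X,\mu)$.

\begin{lem}\label{upper}
Let $w=d$ or $w=H^\alpha$, and let $0<\ep<1$. There are a simple function $f$
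and constants $\delta>0$, $R>1$ such that, for all $m$ and $D$,
\[
W_D(m,f)<\delta\quad\Longrightarrow\quad C(\ov w_m,\ep)\le R^D.
\]
\end{lem}

\begin{proof}
There is a simple function $f$ with $w(x,y)\le\ep/8+|f(x)-f(y)|$. For
$w=H^\alpha$ with $\alpha=\{A_i\}$, take $f=\sum_ii1_{A_i}$. For $w=d$, take
$\diam(X)$ times this function, for a partition into sets of diameter at most
$\ep/8$. Put $r=1+\sup|f|$, $\delta=\ep^3/256$ and $R=(1+32r/\ep)^2$.

Define $\Phi:X\to\ell^2(G,m)$ by $\Phi(x)=(f(gx))_{g\in G}$. By the
Cauchy--Schwarz inequality,
\[
\ov w_m(x,y)\le\ep/8+\|\Phi(x)-\Phi(y)\|.
\]
Suppose that a subspace $V$ with $\dim V\le D$ witnesses $W_D(m,f)<\delta$.
Choose Borel functions $e_i$ forming an orthonormal basis of $V$, and put
\[
c_i=(\langle f\circ g,e_i\rangle)_{g\in G}\in\ell^2(G,m),\qquad
\Psi(x)=\sum_ie_i(x)c_i.
\]
Then $\Psi$ takes values in a subspace of dimension at most $D$, and
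\[
\int_X\|\Phi-\Psi\|^2\,d\mu=\sum_gm(g)\dist(f\circ g,V)^2<\delta.
\]
So $X'=\{\|\Phi-\Psi\|<\ep/16\}$ has measure greater than $1-\ep$, and
$\|\Psi\|\le r$ on $X'$. A ball of radius $r$ in real dimension at most $2D$ can
be covered by at most $R^D$ sets of diameter at most $\ep/8$. If $x,y\in X'$ are
mapped by $\Psi$ into the same such set, then $\ov w_m(x,y)\le3\ep/8$. Hence at
most $R^D$ open $\ov w_m$-balls of radius $\ep/2$ cover $X'$.
\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(1)--(4)}]
Assume (1), and take $f,\delta,R$ from Lemma \ref{upper}. There is $f'$ in an
invariant subspace of some finite dimension $D$ with $\|f-f'\|_2^2<\delta$. Then
$W_D(m,f)<\delta$, and so $C(\ov w_m,\ep)\le R^D$, for every $m$. This gives (2)
and (3), and (3) contains (4).

If (1) fails, then each of the two families contains a test function $f$ with
$f_w\ne0$. Take $\ep$ with $(L+1)\ep<\|f_w\|_2^2$. By Lemmas \ref{width}(ii) and
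\ref{lower}, the complexity at this $\ep$ tends to infinity. So (2) and (4)
fail.
\end{proof}

For the equivalence of (5)--(7) we need the fact that mean equicontinuity itself
forces pointwise convergence.

\begin{lem}\label{converge}
Let $(Y,G,\nu)$ be a system and $f$ a bounded Borel function. Suppose that for
every $\ep>0$ there are finitely many Borel sets $B_i$, whose union has measure
greater than $1-\ep$, such that
\[
\limsup_n|\A_nf(y)-\A_nf(y')|\le\ep\qquad\text{for all }y,y'\in B_i.
\]
Then $\A_nf$ converges almost everywhere.
\end{lem}

\begin{proof}
Discard the null sets among the $B_i$. The numbers
$c_{i,n}=\nu(B_i)^{-1}\int_{B_i}\A_nf\,d\nu$ converge as $n\to\infty$, by Lemma
\ref{mean}. For $y\in B_i$, Fatou's lemma gives
$\limsup_n|\A_nf(y)-c_{i,n}|\le\ep$. Thus
$\limsup_{n,k\to\infty}|\A_nf-\A_kf|\le2\ep$ outside a set of measure less than
$\ep$, and $\ep$ is arbitrary.
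\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(5)--(7)}]
Consider the Borel semimetric $d_\infty=\limsup_n\ov d_n$ and the condition
\[
(*)\qquad C(d_\infty,\ep)<\infty\quad\text{for every }\ep.
\]
Clearly (6) implies (5). Covering a compact mean equicontinuous set by small
$d$-balls shows that (5) implies $(*)$.

$(*)\Rightarrow(6)$. This step follows \cite{HLTXY,YZZ}. Fix $\ep$, and let
$x_1,\dots,x_s$ be centres witnessing $C(d_\infty,\ep)<\infty$. For some $n_0$,
the closed sets
\[
Y_i=\{y:\ov d_n(x_i,y)\le\ep/2\text{ for all }n\ge n_0\}
\]
have a union of measure greater than $1-\ep$. By regularity there are pairwise
disjoint compact sets $K^i\subset Y_i$ whose union $K_\ep$ has measure greater
than $1-\ep$. If $x,y\in K_\ep$ are close enough, they lie in the same $K^i$,
so $\ov d_n(x,y)\le\ep$ for $n\ge n_0$. The finitely many functions $\ov d_n$
with $n<n_0$ are uniformly continuous. Hence $\sup_n\ov d_n(x,y)\le\ep$ for all
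sufficiently close $x,y\in K_\ep$. For $0<\tau<1$, the set
$\bigcap_{j\ge1}K_{2^{-j}\tau}$ is therefore equicontinuous in the mean, and its
measure is greater than $1-\tau$.

$(6)\Rightarrow(7)$. For every $\ep$, finitely many Borel sets $B_i$ of
diameter at most $\ep/4$ for $\sup_n\ov d_n$ cover all but measure $\ep/4$ of
$X$. This gives (2), and hence (1). On $X\times X$ we have $\ov d_n=\A_nd$ and
\[
|\ov d_n(x,y)-\ov d_n(x',y')|\le\ov d_n(x,x')+\ov d_n(y,y').
\]
So Lemma \ref{converge} applies to the function $d$ and the sets
$B_i\times B_j$.

$(7)\Rightarrow(*)$. Fix $\ep<1/5$. By (2), $M=\sup_nC(\ov d_n,\ep)$ is finite.
Put $b_n(x)=\mu\{y:\ov d_n(x,y)\le\ep\}$. Consider balls realizing
$C(\ov d_n,\ep)$. Those of measure less than $\ep/M$ have total measure less
than $\ep$, and $b_n\ge\ep/M$ on the others. Thus
$\mu\{b_n\ge\ep/M\}>1-2\ep$.

Let $Z$ be the set of $x$ such that $b_n(x)\ge\ep/M$ for infinitely many $n$ and
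$\ov d_n(x,\cdot)$ converges almost everywhere. By (7) and Fubini's theorem,
$\mu(Z)\ge1-2\ep$. For $x\in Z$, the set of $y$ with $\ov d_n(x,y)\le\ep$
infinitely often has measure at least $\ep/M$. Almost all such $y$ satisfy
$d_\infty(x,y)\le\ep$. So a subset of $Z$ with pairwise $d_\infty$-distances
greater than $2\ep$ has at most $M/\ep$ points. Taking a maximal such subset
gives $C(d_\infty,5\ep)\le M/\ep$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Parts (a) and (b) follow from Theorem \ref{gap}, whose sequence $\{D_n\}$ we
use.

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
Let $f$ be a test function with $\liminf_nW_{D_n}(m_n,f)=c>0$, and let $w$ be
the associated semimetric. Choose $\ep$ with $(L+1)\ep<c$. By Lemma \ref{lower},
$C(\ov w_n,\ep)>D_n$ for all large $n$. So if both families contain such a test
function, then (2$'$), (3$'$) and (4$'$) all fail.

Suppose that $N$ does not act trivially. Then some $g\in N$ has $\pi(g)\ne1$, so
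each family contains an $f$ with $\pi(g)f\ne f$. For this $f$ we have
$\varphi_f(g)\ne\varphi_f(e)$. On the other hand, $\varphi(g)=\varphi(e)$ for
every $\varphi\in\cP_c$. Hence $\varphi_f\notin\cP_c$, and Theorem \ref{gap}(a)
applies. This proves (a).

Suppose that $G$ has property (T;FD) and $\mu$ does not have discrete spectrum.
Then each family contains an $f$ which is not almost periodic, and Theorem
\ref{gap}(b) applies. Conversely, discrete spectrum implies (2$'$), (3$'$) and
(4$'$) by Theorem \ref{main1}. This proves (b).
\end{proof}

Part (c) uses two classical devices from the theory of property (T): building a
weakly mixing representation out of almost invariant vectors \cite{BV}, and
passing to a Gaussian action \cite{CW}. To control the complexity at every large
$n$, we give the successive factors weights which tend to zero but are not
summable. For residually finite amenable groups, slow growth along a subsequence
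was obtained in \cite{Vep22}.

\begin{lem}\label{gauss}
Suppose that $G$ does not have property {\rm(T;FD)}. Let $\ell_n\to\infty$ be
positive integers, and let $B_1\subset B_2\subset\cdots$ be finite sets with
union $G$. There is a real positive definite function $\varphi$ with
$\varphi(e)=1$ and the following properties.
\begin{enumerate}
\item[(i)] There are $h_j\in G$ such that $\varphi(ah_jb)\to0$ for all
$a,b\in G$.
\item[(ii)] If vectors $(x_a)_{a\in G}$ in a real Hilbert space satisfy
$\langle x_a,x_b\rangle=\varphi(ab^{-1})$, then their closed span contains
subspaces $V_n$ with $\dim V_n\le\ell_n$ and
$\max_{a\in B_n}\dist(x_a,V_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t_k=1/(k+1)$ and $n_0=1$. For $k=1,2,\dots$ we make two choices in turn.
First, since \eqref{TFD} fails, there are a finite-dimensional representation
$\sigma_k$ without nonzero invariant vectors and a unit vector $v_k$ such that
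\[
\theta_k(g):=\operatorname{Re}\langle\sigma_k(g)v_k,v_k\rangle\ge1-2^{-k}
\qquad\text{for }g\in B_{n_{k-1}}.
\]
Regard $\sigma_k$ as an orthogonal representation on $\R^{q_k}$. Second, choose
$n_k>n_{k-1}$ such that $\ell_n\ge\prod_{i\le k}(1+q_i)$ for all $n\ge n_k$.
Define
\[
\psi(g)=\sum_kt_k(1-\theta_k(g)),\qquad
\varphi(g)=\prod_k\big(1-t_k(1-\theta_k(g))\big).
\]
The series converges for every $g$. Each factor of the product is positive
definite with values in $[0,1]$. So $\varphi$ is positive definite,
$\varphi(e)=1$, and $0\le\varphi\le\exp(-\psi)$.

(i) By Lemma \ref{mean}, $\sum_gm_n(g)\theta_k(g)\to0$ as $n\to\infty$ for each
$k$. Hence $\sup\psi\ge\sum_{i\le k}t_i$ for every $k$, and there are $h_j$ with
$\psi(h_j)\to\infty$. Since
\[
2\psi(g)=\sum_kt_k\|\sigma_k(g)v_k-v_k\|^2,
\]
the function $\sqrt\psi$ is symmetric and subadditive. Therefore
$\psi(ah_jb)\to\infty$, and (i) follows.

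(ii) Consider the unit vectors
\[
\xi_k(a)=\big(\sqrt{1-t_k},\ \sqrt{t_k}\,\sigma_k(a^{-1})v_k\big)\in\R^{1+q_k}.
\]
They satisfy $\langle\xi_k(a),\xi_k(b)\rangle=1-t_k(1-\theta_k(ab^{-1}))$. Form
the infinite tensor product of the spaces $\R^{1+q_k}$ with reference vectors
$\xi_k(e)$. As $\psi(a)<\infty$, the vectors
\[
\xi^{(k)}(a)=\bigotimes_{i\le k}\xi_i(a)\otimes\bigotimes_{i>k}\xi_i(e)
\]
converge to a vector $\xi(a)$, and
$\langle\xi(a),\xi(b)\rangle=\varphi(ab^{-1})$.

Let $n_k\le n<n_{k+1}$ with $k\ge1$. The vectors $\xi^{(k)}(a)$, $a\in G$, lie
in a subspace of dimension $\prod_{i\le k}(1+q_i)\le\ell_n$. If $a\in B_n$, then
$a\in B_{n_{i-1}}$ for all $i\ge k+2$, so
\[
\|\xi(a)-\xi^{(k)}(a)\|^2\le2\sum_{i>k}t_i(1-\theta_i(a))\le4t_{k+1}+2^{-k}.
\]
The right side tends to $0$ as $n\to\infty$. Project this subspace orthogonally
to the closed span of the $\xi(a)$, and transport it by the isometry
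$\xi(a)\mapsto x_a$. This gives $V_n$. For $n<n_1$ take $V_n=\{0\}$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Choose positive integers $\ell_n\to\infty$ with $\ell_n=O(\log\log D_n')$. Then,
for all $R>1$ and $r\in\N$,
\begin{equation}\label{slow}
R^{(\ell_n+1)^r}\le D_n'\qquad\text{for all large }n.
\end{equation}
Choose increasing finite sets $E_n\ni e$ with union $G$ and $m_n(E_n)\ge1-1/n$.
Apply Lemma \ref{gauss} with $B_n=E_nE_n$.

Let $X=[-\infty,\infty]^G$, with any compatible metric $d$ and the action
$(gx)_a=x_{ag}$. Let $\mu$ be the centred Gaussian measure on $\R^G\subset X$
with $\int x_ax_b\,d\mu=\varphi(ab^{-1})$. It is invariant and is not a point
mass.

Let $E\subset G$ be finite. By Lemma \ref{gauss}(i), the joint law of the
Gaussian vectors $(x_{ah_j})_{a\in E}$ and $(x_b)_{b\in E}$ converges weakly to
the product of their laws. Bounded continuous functions of finitely many
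coordinates are dense in $L^2(X,\mu)$. It follows that
$f\circ h_j\to\int f\,d\mu$ weakly for every $f\in L^2(X,\mu)$. If $f$ is almost
periodic, the convergence holds in norm, so $f$ is constant. Thus the system is
weakly mixing.

Let $u$ be a polynomial of degree at most $r\ge1$ in the coordinates $x_a$,
$a\in E$. If $E\subset E_n$ and $g\in E_n$, then $u\circ g$ is the same
polynomial in the coordinates $x_{ag}$, and $ag\in B_n$. Replace each $x_{ag}$
by its orthogonal projection to the space $V_n$ of Lemma \ref{gauss}(ii). All
these variables and their differences are centred Gaussian, so their
$L^{2r}$-norms are a fixed multiple of their $L^2$-norms. By H\"older's
inequality, the replacement changes $u\circ g$ by $o(1)$ in $L^2$, uniformly in
$g\in E_n$. The resulting functions are polynomials of degree at most $r$ in
elements of $V_n$, and these form a space of dimension at most $(\ell_n+1)^r$.
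Consequently
\[
W_{(\ell_n+1)^r}(m_n,u)\le o(1)+\|u\|_2^2/n\longrightarrow0.
\]

Given $w$ and $\ep$, take $f,\delta,R$ from Lemma \ref{upper}. Polynomials in
the coordinates are dense in $L^2(X,\mu)$, so we may choose $u$ with
$\|f-u\|_2<\sqrt\delta/2$. Then $W_{(\ell_n+1)^r}(m_n,f)<\delta$ for all large
$n$. Lemma \ref{upper} and \eqref{slow} give $C(\ov w_n,\ep)\le D_n'$ for all
large $n$.
\end{proof}

\section{Proof of Theorem \ref{main3} and the corollaries}

Put $\Gamma=G/N$. For each $g\notin N$, choose a finite-dimensional unitary
representation whose kernel does not contain $g$. Their product embeds $\Gamma$
as a dense subgroup of a compact metrizable group $\Omega$. Let $\lambda$ be its
Haar probability measure, and let $G$ act by left translations. The system
$(\Omega,G,\lambda)$ is minimal and ergodic, and it has discrete spectrum by the
Peter--Weyl theorem. The action of $\Gamma$ is free, and $\lambda$ is nonatomic
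if $\Gamma$ is infinite.

We first record two consequences of the infiniteness of $\Gamma$. The first is
standard.

\begin{lem}\label{amenTFD}
An amenable group $G$ has property {\rm(T;FD)} if and only if $\Gamma$ is
finite.
\end{lem}

\begin{proof}
If $\Gamma$ is finite, let $S$ be a set of coset representatives. In the setting
of \eqref{TFD} we have $\sum_{s\in S}\pi(s)\xi=0$, so the left side equals
$2|S|\|\xi\|^2$.

Suppose that $\Gamma$ is infinite and that \eqref{TFD} holds. The space of
functions of mean zero in $L^2(\Omega,\lambda)$ is an orthogonal sum of
finite-dimensional representations without nonzero invariant vectors, so
\eqref{TFD} holds there too. By amenability there is a finite set
$F\subset\Gamma$ with $\sum_{s\in S}|sF\Delta F|<\kappa|F|/2$. Choose a
neighbourhood $V$ of the identity so small that the sets $\gamma V$,
$\gamma\in F\cup SF$, are pairwise disjoint and $\lambda(FV)\le1/2$. The
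function $\xi=1_{FV}-\lambda(FV)$ satisfies $\|\xi\|_2^2\ge|F|\lambda(V)/2$ and
$\|\pi(s)\xi-\xi\|_2^2=|sF\Delta F|\lambda(V)$. This contradicts \eqref{TFD}.
\end{proof}

The second uses moving averages, in the spirit of Akcoglu and del Junco
\cite{AdJ}. As in \cite{LYZ}, call a partition $\alpha$ \emph{mean
equicontinuous} if for every $\ep>0$ there are finitely many measurable sets,
covering all but measure $\ep$, on each of which
$\limsup_n\ov{H^\alpha}_n(x,y)<\ep$.

\begin{lem}\label{bad}
Let $G$ be amenable and $\Gamma$ infinite. There are a F{\o}lner sequence and an
open set $U\subset\Omega$ such that $\A_n1_U$ does not converge almost
everywhere. The partition $\{U,\Omega\setminus U\}$ has bounded complexity along
this sequence but is not mean equicontinuous.
\end{lem}

\begin{proof}
Let $\{F_k\}$ be a F{\o}lner sequence. Choose nonempty open sets $V_k$ with
$|F_k|\lambda(V_k)\le2^{-k-1}$, and put $U=\bigcup_kF_kV_k$. Then
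$\lambda(U)\le1/2$. By minimality and compactness there are finite sets
$S_k\subset G$ with $\bigcup_{h\in S_k}h^{-1}V_k=\Omega$. List the sets $F_kh$,
$h\in S_k$, in order of increasing $k$. This is again a F{\o}lner sequence.

For every $x\in\Omega$ and every $k$, some $h\in S_k$ satisfies
$F_khx\subset U$. So $\limsup_n\A_n1_U=1$ everywhere along the new sequence. An
almost everywhere limit would have integral $\lambda(U)\le1/2$, so there is no
such limit.

For $\alpha=\{U,\Omega\setminus U\}$ we have
$|\A_n1_U(x)-\A_n1_U(y)|\le\ov{H^\alpha}_n(x,y)$. By Lemma \ref{converge},
$\alpha$ is not mean equicontinuous. Its complexity is bounded by Theorem
\ref{main1}.
\end{proof}

The implication (b)$\Rightarrow$(c) below is a form of Conze's transference
principle \cite{Con}, combined with the Banach principle for bounded functions
\cite{BJ}. We use the following theorem of Foreman and Weiss \cite{FW}. For a
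countably infinite amenable group, the conjugacy class of any free ergodic
action on a nonatomic standard probability space is weakly dense in the space of
all measure-preserving actions on that space.

\begin{proof}[Proof of Theorem \ref{main3}]
(a)$\Rightarrow$(b). Let $(Y,G,\nu)$ have discrete spectrum, and let
$f:Y\to[0,1]$ be Borel. The map $y\mapsto(f(ay))_{a\in G}$ is equivariant for
the shift on $X=[0,1]^G$. The image $\mu$ of $\nu$ has discrete spectrum, so it
is mean equicontinuous for the metric
$d(x,x')=\sum_i2^{-i}|x_{g_i}-x'_{g_i}|$. The function $u(x)=x_e$ is Lipschitz,
so $|\A_nu(x)-\A_nu(x')|\le L\ov d_n(x,x')$ for some $L$. By Lemma
\ref{converge}, $\A_nu$ converges $\mu$-a.e. Hence $\A_nf$ converges $\nu$-a.e.

(b)$\Rightarrow$(a). If $\mu$ has discrete spectrum, so does $\mu\times\mu$.
Then $\ov d_n=\A_nd$ converges almost everywhere, and Theorem \ref{main1}
applies.

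From now on $m_n$ is the uniform measure on a F{\o}lner set $F_n$. For bounded
$f$ and $h\in G$,
\begin{equation}\label{cob}
\sup|\A_n(f-f\circ h)|\le\frac{|hF_n\Delta F_n|}{|F_n|}\,\sup|f|
\longrightarrow0.
\end{equation}
The implication (c)$\Rightarrow$(b) holds because $N$ acts trivially on every
system with discrete spectrum.

Suppose that $\Gamma$ is finite and $N$ acts trivially. Then $f-Pf$ is almost
everywhere equal to the average of the functions $f-f\circ h$ over a set of
coset representatives $h$. So (c) holds for every F{\o}lner sequence, by
\eqref{cob}. Together with Lemma \ref{bad}, this proves the last assertion of
the theorem. It remains to prove (b)$\Rightarrow$(c) when $\Gamma$ is infinite.

We claim that for every $\ep>0$ there is $\delta>0$ such that, for Borel sets
$B\subset\Omega$,
\begin{equation}\label{max}
\lambda(B)<\delta\quad\Longrightarrow\quad
\lambda\Big\{\sup_n\A_n1_B>\ep\Big\}\le\ep.
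\end{equation}
Otherwise there are $\ep>0$ and sets $B_k$ with $\lambda(B_k)<2^{-k}$ such that
$E_k=\{\sup_n\A_n1_{B_k}>\ep\}$ has measure greater than $\ep$. The set
$E=\limsup_kE_k$ has measure at least $\ep$. For fixed $n$ we have
$\sum_k\int\A_n1_{B_k}\,d\lambda<\infty$, so $\A_n1_{B_k}\to0$ almost everywhere
as $k\to\infty$. Thus for almost every $x\in E$ there are $n_i,k_i\to\infty$
with $\A_{n_i}1_{B_{k_i}}(x)>\ep$. Put $U_j=\bigcup_{k\ge j}B_k$. By (b),
$\A_n1_{U_j}$ converges almost everywhere. Its limit has integral $\lambda(U_j)$
and is at least $\ep$ almost everywhere on $E$. So $\lambda(U_j)\ge\ep^2$ for
all $j$, contradicting $\lambda(U_j)\to0$.

Now let $(Y,G,\nu)$ be a system on which $N$ acts trivially, and regard it as an
action of $\Gamma$. After taking a product with the trivial action on $[0,1]$,
we may assume that $\nu$ is nonatomic. Let $B\subset Y$ satisfy
$\nu(B)<\delta$, and fix $n_0$. By the theorem of Foreman and Weiss, there is
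$B'\subset\Omega$ with $\lambda(B')=\nu(B)$ such that the joint law of the
functions $1_{B'}\circ g$, $g\in\bigcup_{n\le n_0}F_n$, is arbitrarily close to
that of the functions $1_B\circ g$. So \eqref{max} gives
$\nu\{\max_{n\le n_0}\A_n1_B>\ep\}\le\ep$. Letting $n_0\to\infty$, we see that
\eqref{max} holds on $(Y,\nu)$.

Finally, let $f:Y\to[0,1]$ be Borel. By Lemma \ref{mean} there is $k$ such that
$B=\{|\A_kf-Pf|>\ep\}$ has measure less than $\delta$. By \eqref{cob},
$\A_n(f-\A_kf)\to0$ uniformly as $n\to\infty$. Hence, almost everywhere,
\[
\limsup_n|\A_nf-Pf|=\limsup_n|\A_n(\A_kf-Pf)|\le\ep+\sup_n\A_n1_B.
\]
The right side is at most $2\ep$ outside a set of measure at most $\ep$. Since
$\ep$ is arbitrary, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The equivalence of (i) and (ii) follows from Lemma \ref{amenTFD} and Theorem
\ref{main2}(b),(c). The equivalence of (i) and (iii) follows from Theorems
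\ref{main1} and \ref{main3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We recall the definition from \cite{Vep22,Vep23}. Let $\mathbb H_\ep(w)$ be the
binary logarithm of the least number of sets of $w$-diameter less than $\ep$
which cover all but a set of measure less than $\ep$. The scaling entropy of an
action along a F{\o}lner sequence is represented by $\mathbb H_\ep(\ov d_n)$,
computed in any system isomorphic to the action. The group has a gap if there is
an unbounded sequence $\phi(n)$ such that every essentially free action
satisfies $\phi(n)=O(\mathbb H_\ep(\ov d_n))$ for some $\ep>0$. Note that
\[
\mathbb H_{2\ep}(w)\le\log_2C(w,\ep)\le\mathbb H_{\ep/2}(w).
\]

If $N\ne\{e\}$, then $N$ acts nontrivially in every essentially free action. By
Theorem \ref{main2}(a), each such action has an $\ep$ with
$\mathbb H_{\ep/2}(\ov d_n)\ge\log_2D_n$ for all large $n$. So $G$ has a gap,
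and it has no essentially free action with discrete spectrum. If $N=\{e\}$, then
$(\Omega,G,\lambda)$ is free and has discrete spectrum. Its complexity is
bounded by Theorem \ref{main1}, so there is no gap.

By Mal'cev's theorem, finitely generated linear groups are residually finite.
Hence a finitely generated group is maximally almost periodic if and only if it
is residually finite. Infinite simple groups are not residually finite, and
neither is $A\wr\Z$ when $A$ is non-abelian \cite{Gru}.
\end{proof}

\end{document}
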